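\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand\CC{{\mathbb C}}\newcommand\QQ{{\mathbb Q}}\newcommand\ZZ{{\mathbb Z}}
\newcommand\Hc{{\mathcal H}}\newcommand\Ac{{\mathcal A}}\newcommand\Mc{{\mathcal M}}
\newcommand\Bor{{\mathbf B}}
\newcommand\GL{\operatorname{GL}}\newcommand\SL{\operatorname{SL}}
\newcommand\Sym{\operatorname{Sym}}\newcommand\Hom{\operatorname{Hom}}
\newcommand\Kron{\operatorname{Kron}}\newcommand\Alg{\operatorname{Alg}}
\newcommand\row{\operatorname{row}}\newcommand\col{\operatorname{col}}

\newenvironment{proof}{{\noindent\bf Proof.}}{\hfill $\square$\medskip}
\newenvironment{NB}{\medskip{\noindent\bf Remark.}}{\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}

\begin{document}
\title{Horn inequalities characterize the nonzero Kronecker coefficients near the Littlewood--Murnaghan face}
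\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ressayre proved that a nonzero Kronecker coefficient $g_{\alpha\beta\gamma}$ forces Horn inequalities on $(\alpha,\beta,\gamma)$, under a bound on the length of $\gamma$. They hold up to an error term $d$, the slack in the Littlewood--Murnaghan inequality. We remove the bound on the length, complete the list of inequalities and prove the converse. For the lengths considered by Ressayre, the completed list is necessary and sufficient for $g_{\alpha\beta\gamma}\neq0$ as soon as the gaps between the parts of $\gamma$ are at least $d$. The case $d=0$ is the theorem of Klyachko and Knutson--Tao, and the threshold $d$ cannot be replaced by $d-1$.

If parts may be repeated, the converse fails. For three partitions of length at most $e+1$ and small $d$, we determine the exact factor by which the error term must be reduced to guarantee membership in the Kronecker cone. It is given by the Catalan numbers and grows like $\log_4e$.
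\end{abstract}

\section{Introduction}

Three partitions $\alpha$, $\beta$ and $\gamma$ of an integer $n$ index three irreducible representations of the symmetric group $S_n$. The Kronecker coefficient $g_{\alpha\beta\gamma}$ is the multiplicity of the third in the tensor product of the first two. We write $c_{\lambda\mu}^\nu$ for the Littlewood--Richardson coefficients, $l(\alpha)$ for the length of $\alpha$, $|\alpha|$ for its size, and $\bar\alpha=(\alpha_2,\alpha_3,\dots)$. Partitions are padded with zeros, and $|\alpha_I|=\sum_{i\in I}\alpha_i$.

Littlewood and Murnaghan showed that $g_{\alpha\beta\gamma}\ne0$ forces $|\bar\gamma|\le|\bar\alpha|+|\bar\beta|$, and that $g_{\alpha\beta\gamma}=c_{\bar\alpha\bar\beta}^{\bar\gamma}$ in the case of equality. On this face, nonvanishing is therefore decided by the Horn inequalities \cite{Kly,KT}. Ressayre \cite{Res} extended them to necessary conditions away from the face. This paper is about their sufficiency.

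\bigskip
Fix positive integers $e$ and $f$. Throughout, $l(\alpha)\le e+1$ and $l(\beta)\le f+1$, whereas $l(\gamma)$ is arbitrary. Set
$$
\lambda=\bar\alpha,\quad \mu=\bar\beta,\quad
\nu=(\gamma_2,\dots,\gamma_{e+f+1}),\quad
\theta=(\gamma_{e+f+2},\gamma_{e+f+3},\dots),
$$
and define the {\it defect}
$$
d=|\lambda|+|\mu|-|\nu|-2|\theta|=n+\gamma_1-\alpha_1-\beta_1-|\theta|.
$$

To a subset $I=\{i_1<\cdots<i_r\}$ of $[m]=\{1,\dots,m\}$, attach the partition $\tau^I=(m-r+p-i_p)_{1\le p\le r}$. Let $0\le r\le e$ and $0\le s\le f$, with $(r,s)\neq(e,f)$. A {\it Horn triple of type $(r,s)$} consists of subsets $I\subset[e]$, $J\subset[f]$ and $K\subset[e+f]$, with $r$, $s$ and $r+s$ elements, such that $c_{\tau^I\tau^J}^{\tau^K}\ne0$. It is {\it rigid} if this coefficient is $1$. Put $\varepsilon=1$ if $r<e$ and $s<f$, and $\varepsilon=0$ otherwise.

Let $\Hc(e,f)$ be the set of triples $(\lambda,\mu,\nu)$ of partitions, of lengths at most $e$, $f$ and $e+f$, such that
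\begin{equation}\label{eq:H}
|\nu_K|\le|\lambda_I|+|\mu_J|+\varepsilon\,(|\lambda|+|\mu|-|\nu|)
\end{equation}
for every rigid Horn triple. By Lemma~\ref{lem:max} below, \eqref{eq:H} then holds for every Horn triple. The main result of \cite[Theorem~2]{Res} is that, if $\theta$ is empty and $g_{\alpha\beta\gamma}\ne0$, then \eqref{eq:H} holds for the rigid triples with $0<r<e$ and $0<s<f$.

The remaining types are explicit. If $s=0$ then $K=I+f$, and if $s=f$ then $K=I\cup\{e+1,\dots,e+f\}$. For empty $\theta$, they give
\begin{equation}\label{eq:bord}
\sum_{i\in L}(\nu_{f+i}-\lambda_i)\le d\quad(L\subsetneq[e]),\qquad
\sum_{i\in L}(\lambda_i-\nu_i)\le d\quad(\emptyset\neq L\subset[e]),
\end{equation}
and the same inequalities with $(\lambda,e)$ and $(\mu,f)$ exchanged. The type $(0,0)$ gives $d\ge0$. The second family in \eqref{eq:bord} is contained in the classical bound $\beta_1\le|\alpha\cap\gamma|$ of Klemm, Dvir and Clausen--Meier (see \cite{Dvir}).

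A {\it $\theta$-matrix} is an $e\times f$ matrix $M$ of nonnegative integers whose entries, once sorted, form a partition of $|\theta|$ dominated by $\theta$. Its vectors of row sums and column sums are $\row(M)$ and $\col(M)$. We call $(\alpha,\beta,\gamma)$ {\it separated} if
\begin{enumerate}
\item[(S1)] $\gamma_k-\gamma_{k+1}\ge d$ for $1\le k\le\min(l(\gamma),e+f+1)$;
\item[(S2)] in case $l(\gamma)<e+f+1$, we have $\lambda_e\ge d$ and $\mu_f\ge d$;
\item[(S3)] in case $l(\gamma)>e+f+1$, we have $\lambda_i-\lambda_{i+1}\ge|\theta|$ for $i<e$ and $\mu_j-\mu_{j+1}\ge|\theta|$ for $j<f$.
\end{enumerate}
Here is our main result.

\begin{theo}\label{th:main}
Consider the condition
\begin{center}
{\rm (H)}\quad $(\lambda-\row(M),\,\mu-\col(M),\,\nu)\in\Hc(e,f)$ for some $\theta$-matrix $M$.
\end{center}
\begin{enumerate}
\item If $g_{\alpha\beta\gamma}\ne0$ then {\rm (H)} holds.
\item If $(\alpha,\beta,\gamma)$ is separated and {\rm (H)} holds then $g_{\alpha\beta\gamma}\ne0$.
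\end{enumerate}
\end{theo}

When $\theta$ is empty, $M=0$ and (H) is a system of linear inequalities.

\begin{coro}\label{cor}
Assume that $l(\gamma)\le e+f+1$ and that $(\alpha,\beta,\gamma)$ is separated; for example, that $\gamma_k-\gamma_{k+1}\ge d$ for $1\le k\le e+f+1$. The following are equivalent:
\begin{enumerate}
\item $g_{\alpha\beta\gamma}\ne0$;
\item $g_{k\alpha\,k\beta\,k\gamma}\ne0$ for some $k\ge1$;
\item $|\bar\gamma_K|\le|\bar\alpha_I|+|\bar\beta_J|+\varepsilon\,(n+\gamma_1-\alpha_1-\beta_1)$ for every rigid Horn triple.
\end{enumerate}
\end{coro}

For $d=0$ the separation hypothesis is empty, and this is the Horn and saturation theorem for Littlewood--Richardson coefficients. The corollary extends that theorem from a face to a region of full dimension. Recall that saturation fails for general Kronecker coefficients, even for large $n$ \cite{PP}.

\bigskip
Theorem~\ref{th:main} also yields linear inequalities for long $\gamma$. Let $\Kron(e+1,f+1,m)$ be the semigroup of the triples with $g_{\alpha\beta\gamma}\neq0$ and $l(\gamma)\le m$.

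\begin{theo}\label{th:facet}
If $g_{\alpha\beta\gamma}\ne0$ then, for every Horn triple of type $(r,s)$,
\begin{equation}\label{eq:tail}
|\nu_K|+\sum_{k>(e-r)(f-s)}\theta_k+\sum_{k>ef-rs}\theta_k\ \le\ |\lambda_I|+|\mu_J|+\varepsilon d.
\end{equation}
If the triple is rigid, \eqref{eq:tail} defines a face of codimension one of the cone $\QQ_{\ge0}\Kron(e+1,f+1,m)$, for every $m$ with $e+f+1\le m\le(e+1)(f+1)$.
\end{theo}

For $m=e+f+1$, $0<r<e$ and $0<s<f$, the last assertion is \cite[Theorem~4]{Res}.

\bigskip
One would like to drop the separation hypothesis. This is impossible: Section~\ref{sec:ex} shows that Corollary~\ref{cor} becomes false if $d$ is replaced by $d-1$ in (S1). Our last result measures the failure in the format of the classical Horn problem. Let
$$
h=\max_{(I,J,K)}\big(|\nu_K|-|\lambda_I|-|\mu_J|\big)\ \ge 0,
$$
the maximum being over the Horn triples. By Theorem~\ref{th:facet}, $d\ge h$ is necessary for nonvanishing.

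List the planar binary trees, that is, the bracketings of powers of one letter, as $t_0,t_1,t_2,\dots$ by increasing number of leaves. Let $w_i$ be the number of leaves of $t_i$. Thus
$$
(w_0,w_1,w_2,\dots)=(1,2,3,3,4,4,4,4,4,5,\dots),
$$
the multiplicities being the Catalan numbers. Set
$$
b_e=\frac{w_1+\cdots+w_{e-1}}{e-1}-1.
$$
Then $b_2=1$, $b_3=3/2$, $b_4=5/3$, $b_5=2$ and $b_e\sim\log_4e$.

\begin{theo}\label{th:catalan}
Assume that $e=f\ge2$, that $l(\gamma)\le e+1$ and that
\begin{equation}\label{eq:small}
0\le d\le\min(\alpha_{e+1},\,\beta_{e+1},\,\gamma_1-\gamma_2).
\end{equation}
\begin{enumerate}
\item If $d\ge b_eh$ then $g_{k\alpha\,k\beta\,k\gamma}\ne0$ for some $k\ge1$.
\item If $d\ge(2b_e+1)h$ then $g_{\alpha\beta\gamma}\ne0$.
\item The constant $b_e$ is optimal for every $e$. There are such triples, with $h$ arbitrarily large, for which $d=b_eh-1$ and $g_{k\alpha\,k\beta\,k\gamma}=0$ for all $k\ge1$.
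\end{enumerate}
\end{theo}

\begin{NB}
Our converses hold near the Littlewood--Murnaghan face, in the explicit ranges stated. They do not describe the whole Kronecker cone. We also do not know whether the second assertion of Theorem~\ref{th:catalan} holds with $b_e$ in place of $2b_e+1$.
\end{NB}

\noindent{\bf Comparison with earlier work.}
The inequalities of the Kronecker cone have been computed for lengths at most $4$ in \cite{VW} and at most $7$ in \cite{BDR}. Recently, Morelli \cite{Mor} combined Horn inequalities with a spectral form of Dvir's recursion to get necessary conditions in all dimensions. His list describes the cone for lengths at most $4$ and is incomplete from length $5$ on. The first assertion of Theorem~\ref{th:main} is of a similar nature. We derive it from a formula of Littlewood, which Briand, Orellana and Rosas \cite{BOR} had combined with Weyl's inequalities to bound single parts. The main contribution here is sufficiency, in every dimension and for the coefficients themselves.

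\bigskip
Section~\ref{sec:tools} recalls Littlewood's formula and the saturation theorem for quivers. Section~\ref{sec:H} describes $\Hc(e,f)$ by subspaces and contains the key degeneration argument. The following sections prove the three theorems and give the examples.

\section{Two tools}\label{sec:tools}

Let $E$ and $F$ be complex vector spaces of dimensions $e$ and $f$, and let $D=E\otimes F$. We write $V_{\lambda,\mu}$ for the $\GL(E)\times\GL(F)$-module $S^\lambda E\otimes S^\mu F$.

\subsection{Reduced Kronecker coefficients}

When $\lambda$, $\mu$ and $\bar\gamma$ are fixed, $g_{\alpha\beta\gamma}$ is a nondecreasing and eventually constant function of $n$ \cite{Bri}. Its limit is given by Littlewood's formula (\cite{Lit}, see \cite[Lemma~2.1]{BOR}):
\begin{equation}\label{eq:Lit}
\bar g(\lambda,\mu,\bar\gamma)=\sum g_{\delta\delta'\zeta}\;
c^{\lambda}_{\sigma\delta\omega}\;c^{\mu}_{\rho\delta'\omega}\;c^{\bar\gamma}_{\sigma\rho\zeta}.
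\end{equation}
The sum is over six partitions, and $c^\lambda_{\sigma\delta\omega}$ is the coefficient of the Schur function $s_\lambda$ in $s_\sigma s_\delta s_\omega$. Equivalently, $\bar g(\lambda,\mu,\bar\gamma)$ is the multiplicity of $V_{\lambda,\mu}$ in
$$
\Mc=S^{\bar\gamma}(E\oplus F\oplus D)\otimes\Sym(D).
$$

\begin{lemma}\label{lem:Lit}
\begin{enumerate}
\item If $\bar g(\lambda,\mu,\bar\gamma)\ne0$, there are integers $z,t\ge0$ with $d=z+2t$, and partitions $\sigma,\rho,\kappa$ with $c_{\sigma\rho}^\kappa\ne0$, $\kappa\subset\nu$ and $|\nu|-|\kappa|=z$, such that
$$
V_{\lambda,\mu}\subset V_{\sigma,\rho}\otimes D^{\otimes(z+t)}\otimes S^\theta D.
$$
\item If $\gamma_1-\gamma_2\ge d$ then $g_{\alpha\beta\gamma}=\bar g(\lambda,\mu,\bar\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Decomposing $\Mc$, we find $V_{\lambda,\mu}\subset V_{\sigma,\rho}\otimes S^\zeta D\otimes S^tD$ with $c_{\sigma\rho}^\kappa c_{\kappa\zeta}^{\bar\gamma}\ne0$. Since $l(\kappa)\le e+f$, we have $\kappa\subset\nu$, and Weyl's inequality gives
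$$
\theta_j=\bar\gamma_{e+f+j}\le\kappa_{e+f+1}+\zeta_j=\zeta_j.
$$
Put $z=|\zeta|-|\theta|=|\nu|-|\kappa|$. Then $S^\zeta D\subset S^\theta D\otimes D^{\otimes z}$. Finally $|\lambda|+|\mu|=|\kappa|+2|\zeta|+2t$, that is, $d=z+2t$.

By \cite[Theorem~1.1]{BOR}, $g_{\alpha\beta\gamma}$ is the finite alternating sum of the numbers $\bar g(\lambda,\mu,\gamma^{\dagger i})$, $i\ge1$, where $\gamma^{\dagger i}=(\gamma_1+1,\dots,\gamma_{i-1}+1,\gamma_{i+1},\dots)$. The first term is $\bar g(\lambda,\mu,\bar\gamma)$. For $i\ge2$, the partition $\gamma^{\dagger i}$ contains $\bar\gamma$ and has $\gamma_1+1-\gamma_2>d$ more boxes in its first row. So $(\lambda,\mu,\gamma^{\dagger i})$ has negative defect, and its term vanishes by the first assertion.
\end{proof}

For empty $\theta$, the second assertion is Brion's stabilization bound \cite{Bri}.

\subsection{Semi-invariants of a quiver}\label{sec:quiver}

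We use the following theorem of Derksen and Weyman \cite[Theorem~3]{DW}. Let $\mathbf a$ be a dimension vector for a quiver without oriented cycles, and let $\vartheta$ be an integral weight with $\vartheta(\mathbf a)=0$. Suppose that $\vartheta(\mathbf a')\le0$ whenever every representation of dimension $\mathbf a$ has a subrepresentation of dimension $\mathbf a'$. Then there is a nonzero semi-invariant of weight $\vartheta$. In particular, it suffices to exhibit one representation all of whose subrepresentations have nonpositive weight.

Until the end of Section~\ref{sec:H}, $(\lambda,\mu,\nu)$ is any triple of partitions of lengths at most $e$, $f$ and $e+f$, and $d=|\lambda|+|\mu|-|\nu|$. Let $m\ge l(\nu)$. Consider complete flags $E_\bullet$ of $E$ and $F_\bullet$ of $F$, and a tower of surjections $C=C_m\to\cdots\to C_1$ with $\dim C_k=k$. For subspaces $A\subset E$ and $S\subset C$, set
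$$
\lambda(A)=\sum_{i=1}^e(\lambda_i-\lambda_{i+1})\dim(A\cap E_i),\qquad
\nu(S)=\sum_{k=1}^m(\nu_k-\nu_{k+1})\dim S_k,
$$
where $S_k$ is the image of $S$ in $C_k$. Define $\mu(B)$, for $B\subset F$, like $\lambda(A)$. Thus $\lambda(A)$ is the sum of the $\lambda_i$ over the indices at which $\dim(A\cap E_i)$ jumps, and similarly for $\mu$ and $\nu$. For a statement $P$, let $[P]$ be $1$ if $P$ holds and $0$ otherwise.

\begin{lemma}\label{lem:quiver}
Assume that $d\geq 0$. Let $\pi:E\oplus F\to C$ be linear, and let $\xi\in E^*$, $\eta\in F^*$ and $v\in C$. Suppose that
$$
\Theta(A,B,S):=\lambda(A)+\mu(B)-\nu(S)-d\,[\xi|_A\ne0]-d\,[\eta|_B\ne0]+d\,[v\in S]
$$
is nonpositive whenever $\pi(A\oplus B)\subset S$. Then there are partitions $\sigma,\rho,\kappa$ such that
\begin{equation}\label{eq:strips}
c_{\sigma\rho}^\kappa\ne0,\quad\mbox{and }\lambda/\sigma,\ \mu/\rho,\ \nu/\kappa\mbox{ are horizontal strips of size }d.
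\end{equation}
\end{lemma}

\begin{proof}
The data form a representation of the quiver with arms
$$
E_1\to\cdots\to E_e\to C_m,\qquad F_1\to\cdots\to F_f\to C_m,\qquad C_m\to\cdots\to C_1,
$$
and three more vertices of dimension one, attached by $\xi:E\to\CC$, $\eta:F\to\CC$ and $v:\CC\to C$. Give $E_i$, $F_j$ and $C_k$ the weights $\lambda_i-\lambda_{i+1}$, $\mu_j-\mu_{j+1}$ and $\nu_{k+1}-\nu_k$. Give the three extra vertices the weights $-d$, $-d$ and $d$. The total weight is zero. A subrepresentation with spaces $A,B,S$ at $E,F,C$ has weight at most $\Theta(A,B,S)$. Hence there is a nonzero semi-invariant of this weight.

Apply Cauchy's formula to each arrow. The weights determine the partitions on all arrows except $E\to C$ and $F\to C$; call these two $\sigma$ and $\rho$. Each extra arrow carries the partition $(d)$. The vertices $E$, $F$ and $C$ then contribute $c^\lambda_{\sigma\,(d)}$, $c^\mu_{\rho\,(d)}$ and $c^\nu_{\sigma\rho\,(d)}$. So the space of semi-invariants has dimension
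$$
\sum_{\sigma,\rho,\kappa}c^\lambda_{\sigma\,(d)}\,c^\mu_{\rho\,(d)}\,c_{\sigma\rho}^\kappa\,c^\nu_{\kappa\,(d)},
$$
and Pieri's rule gives \eqref{eq:strips}.
\end{proof}

\section{Description of $\Hc(e,f)$}\label{sec:H}

\subsection{Horn triples and subspaces}

Fix general complete flags of $E$, $F$ and $E\oplus F$. The last one gives a tower of quotients $E\oplus F=C_{e+f}\to\cdots\to C_1$. For $A\subset E$ and $B\subset F$, set
$$
\Delta(A,B)=\lambda(A)+\mu(B)-\nu(A\oplus B).
$$
The {\it position} of $(A,B)$ is the triple $(I,J,K)$ of the sets of indices at which the sequences $\dim(A\cap E_i)$, $\dim(B\cap F_j)$ and $\dim(A\oplus B)_k$ do not jump. In this position,
\begin{equation}\label{eq:pos}
\Delta(A,B)=d+|\nu_K|-|\lambda_I|-|\mu_J|.
\end{equation}

The three sets specify Schubert cells for $A$, $B$ and $A\oplus B$. The first two have dimensions $|\tau^I|$ and $|\tau^J|$, and the third has codimension $|\tau^K|$. Let $Z(I,J,K)$ be the set of pairs for which $A$, $B$ and $A\oplus B$ lie in the closures of these cells. On $Z(I,J,K)$, the function $\Delta$ is at least the right side of \eqref{eq:pos}.

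By Kleiman's transversality theorem, $Z(I,J,K)$ is empty or has dimension $|\tau^I|+|\tau^J|-|\tau^K|$. If this number is zero, $Z(I,J,K)$ has exactly $c_{\tau^I\tau^J}^{\tau^K}$ points. Indeed, the pullback of Schubert classes by the direct sum map is given by Littlewood--Richardson coefficients (see \cite[Section~4.2]{Res}). Here they are indexed by the conjugates of $\tau^I,\tau^J,\tau^K$, and conjugation does not change them.

The next lemma uses the argument of Belkale \cite{Bel} for reducing to coefficients equal to one.

\begin{lemma}\label{lem:max}
Let $t\ge0$. The maximum of $\Psi(A,B)=\Delta(A,B)-t[A\ne0]-t[B\ne0]$ is the largest of $0$ and the numbers
$$
d+|\nu_K|-|\lambda_I|-|\mu_J|-(1+\varepsilon)t,
$$
where $(I,J,K)$ runs over all Horn triples, or only over the rigid ones. In particular, $(\lambda,\mu,\nu)\in\Hc(e,f)$ if and only if $d\ge0$ and
\begin{equation}\label{eq:sub}
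\Delta(A,B)\le d\,[A\ne0]+d\,[B\ne0]\qquad\mbox{for all }A,B.
\end{equation}
\end{lemma}

\begin{proof}
We have $\Psi(0,0)=0$. For a Horn triple, $Z(I,J,K)$ is nonempty and its points satisfy $[A\ne0]+[B\ne0]=1+\varepsilon$. So $\max\Psi$ is at least each of the listed numbers.

The functions $\dim(A\cap E_i)$ and $\dim(B\cap F_j)$ are supermodular on the lattice of pairs. The functions $\dim(A\oplus B)_k$, $[A\ne0]$ and $[B\ne0]$ are submodular. Hence $\Psi$ is supermodular, and one maximizer $(A,B)$ contains all the others. Suppose that it is not $(0,0)$, and let $(I,J,K)$ be its position. Every point of $Z(I,J,K)$ is a maximizer with the same dimensions, so it equals $(A,B)$. Therefore $(I,J,K)$ is a rigid Horn triple, and \eqref{eq:pos} gives the value of $\max\Psi$. For the last assertion, take $t=d$.
\end{proof}

\subsection{Removing three horizontal strips}

\begin{prop}\label{prop:strips}
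Let $(\lambda,\mu,\nu)\in\Hc(e,f)$ and $m=l(\nu)$. Assume that $\nu_k-\nu_{k+1}\ge d$ for $1\le k\le m$. If $m<e+f$, assume also that $\lambda_e\ge d$ and $\mu_f\ge d$. Then \eqref{eq:strips} holds for some $\sigma,\rho,\kappa$.
\end{prop}

The idea is as follows. A subspace in special position with respect to a general $\xi$, $\eta$ or $v$ gains $d$ in $\Theta$. But it must then move in a family, and a degeneration in this family increases $\Delta$ by at least one gap of $\nu$.

\medskip
\begin{proof}
If $m=0$ then $d=|\lambda|+|\mu|\ge2d$, so all three partitions are empty. Let $m\ge1$. We apply Lemma~\ref{lem:quiver} to $C=C_m$ and the projection $\pi:E\oplus F\to C$. Note that $\nu(A\oplus B)=\nu(\pi(A\oplus B))$.

\medskip\noindent{\bf Choice of $\xi$, $\eta$ and $v$.}
Call $(A,B,S)$ {\it closed} if
$$
S=\pi(A\oplus B)\ne C,\qquad A=E\cap\pi^{-1}(S),\qquad B=F\cap\pi^{-1}(S).
$$
The closed triples form a constructible set. Divide it into finitely many irreducible locally closed strata $\Omega$, on each of which the dimensions and the Schubert cells of $A$, $B$ and $S$ are constant. Let $j(A,B,S)$ be the number of true statements among
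$$
A\ne0\mbox{ and }\xi|_A=0,\qquad B\ne0\mbox{ and }\eta|_B=0,\qquad v\in S.
$$
For a fixed closed triple, each statement confines its own variable to a proper subspace. So the incidence variety in $\Omega\times E^*\times F^*\times C$ defined by $j$ of them has codimension at least $j$. It does not dominate $E^*\times F^*\times C$ if $j>\dim\Omega$. We can therefore choose $(\xi,\eta,v)$ with $\xi|_{E_1}\ne0$, $\eta|_{F_1}\ne0$ and
\begin{equation}\label{eq:j}
j(A,B,S)\le\dim\Omega\qquad\mbox{for all $\Omega$ and all }(A,B,S)\in\Omega.
\end{equation}
Now let $\pi(A\oplus B)\subset S$. We show that $\Theta(A,B,S)\le0$.

\medskip\noindent{\bf The case $S=C$.}
We have $\lambda_1\ge d$. This follows from the assumption if $m<e+f$. If $m=e+f$, the inequality of type $(e,0)$ gives $|\lambda|\ge\nu_{f+1}+\cdots+\nu_{f+e}\ge ed$.

If $\xi|_A=0$ then $A\cap E_1=0$, so $\lambda(A)\le|\lambda|-\lambda_1$. Hence $\lambda(A)-d[\xi|_A\ne0]\le|\lambda|-d$ in all cases. The same holds for $\mu$, and
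$$
\Theta\le(|\lambda|-d)+(|\mu|-d)-|\nu|+d=0.
$$

\medskip\noindent{\bf Reduction to closed triples.}
Let $S\ne C$. Replace $S$ by $\pi(A\oplus B)$. If this changes $S$, then $\nu(S)$ drops by at least $\nu_m\ge d$, so $\Theta$ does not decrease. Next replace $A$ by $E\cap\pi^{-1}(S)$. If this changes $A$, then $m<e+f$ and $\lambda(A)$ grows by at least $\lambda_e\ge d$, so again $\Theta$ does not decrease. Do the same for $B$. We may thus assume that $(A,B,S)$ lies in a stratum $\Omega$. With $j=j(A,B,S)$,
\begin{equation}\label{eq:Theta}
\Theta(A,B,S)=\Delta(A,B)+jd-d\,[A\ne0]-d\,[B\ne0].
\end{equation}

\medskip\noindent{\bf Degeneration.}
Let $\overline\Omega$ be the closure of $\Omega$ in the product of three Grassmannians, and let $Y$ be its projection to the third. A closed triple is determined by $S$, so $Y$ is an irreducible projective variety of dimension $\dim\Omega\ge j$, by \eqref{eq:j}. The value of $\nu$ at its general point is $\nu(S)$.

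Consider the Schubert cell containing the general point of $Y$. Its boundary is a hyperplane section of its closure in the Pl\"ucker embedding. So, if $\dim Y>0$, then $Y$ contains an irreducible closed subvariety of dimension $\dim Y-1$ that lies in the boundary. There, none of the numbers $\dim S_k$ increases and one of them decreases. Hence $\nu$ drops by at least $d$. After $j$ such steps we get $S'\in Y$ with $\nu(S')\le\nu(S)-jd$.

Lift $S'$ to $(A',B',S')\in\overline\Omega$. Then $\pi(A'\oplus B')\subset S'$. By semicontinuity, $\lambda(A')\ge\lambda(A)$ and $\mu(B')\ge\mu(B)$. Since $A'$ and $B'$ have the dimensions of $A$ and $B$, the inequality~\eqref{eq:sub} gives
$$
\Delta(A,B)+jd\le\Delta(A',B')\le d\,[A\ne0]+d\,[B\ne0].
$$
By \eqref{eq:Theta}, $\Theta(A,B,S)\le0$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

{\bf Necessity.}
Let $g_{\alpha\beta\gamma}\ne0$. Then $\bar g(\lambda,\mu,\bar\gamma)\ne0$. Take $z,t,\sigma,\rho,\kappa$ as in Lemma~\ref{lem:Lit}. Some component $V_{\lambda',\mu'}$ of $V_{\sigma,\rho}\otimes D^{\otimes(z+t)}$ satisfies $V_{\lambda,\mu}\subset V_{\lambda',\mu'}\otimes S^\theta D$. So $(\lambda-\lambda',\mu-\mu')$ is a weight of $S^\theta D$. These weights are exactly the pairs $(\row(M),\col(M))$, for $M$ a $\theta$-matrix.

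It remains to see that $(\lambda',\mu',\nu)\in\Hc(e,f)$. We have $|\lambda'|+|\mu'|-|\nu|=d$, and $\lambda'/\sigma$ and $\mu'/\rho$ are skew shapes of size $z+t$. Since $c_{\sigma\rho}^\kappa\ne0$, every rigid Horn triple gives $|\kappa_K|\le|\sigma_I|+|\rho_J|$. This is \cite[Theorem~7]{Res}; for the types in \eqref{eq:bord}, it is a sum of Weyl inequalities. Hence
$$
|\nu_K|\le|\kappa_K|+z\le|\sigma_I|+|\rho_J|+z.
$$
If $\varepsilon=1$, we conclude from $z\le d$. If $r=e$, we conclude from $|\sigma_I|+z\le|\lambda'_I|$. The case $s=f$ is the same.

\bigskip\noindent{\bf Sufficiency.}
Let $M$ be as in (H). Put $\lambda'=\lambda-\row(M)$ and $\mu'=\mu-\col(M)$. By (S1) and (S2), Proposition~\ref{prop:strips} applies to $(\lambda',\mu',\nu)$ and provides $\sigma,\rho,\kappa$.

If $\theta$ is not empty, (S1) gives $\kappa_{e+f}\ge\nu_{e+f}-d\ge\theta_1$. So the two pieces $\nu/\kappa$ and $\theta$ of the skew shape $\bar\gamma/\kappa$ share no row and no column. Therefore
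$$
S^{\bar\gamma/\kappa}D=S^{\nu/\kappa}D\otimes S^\theta D\supset S^dD\otimes S^\theta D\supset S^dE\otimes S^dF\otimes S^\theta D.
$$
By Pieri's rule,
$$
\Mc\supset S^\kappa(E\oplus F)\otimes S^{\bar\gamma/\kappa}D\supset V_{\lambda',\mu'}\otimes S^\theta D.
$$

The entries of a weight $\chi$ of $S^\theta D$ lie between $0$ and $|\theta|$. By (S3), $(\lambda,\mu)-\chi$ is always dominant. Weyl's character formula then shows that $V_{\lambda,\mu}\otimes(S^\theta D)^*$ is the sum of the simple modules of highest weights $(\lambda,\mu)-\chi$. One of them is $V_{\lambda',\mu'}$. Hence $V_{\lambda,\mu}\subset V_{\lambda',\mu'}\otimes S^\theta D\subset\Mc$. Since $\gamma_1-\gamma_2\ge d$, Lemma~\ref{lem:Lit} gives $g_{\alpha\beta\gamma}\ne0$.\hfill$\square$

\section{Proof of Theorem~\ref{th:facet}}

Give the entry $(i,j)$ of an $e\times f$ matrix the cost $[i\in I]+[j\in J]$. There are $(e-r)(f-s)$ entries of cost $0$ and $ef-rs$ entries of cost at most $1$. For a $\theta$-matrix, the total cost $|\row(M)_I|+|\col(M)_J|$ is therefore at least the sum of the two tails in \eqref{eq:tail}. So \eqref{eq:tail} follows from Theorem~\ref{th:main} and Lemma~\ref{lem:max}.

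Let the triple be rigid. Call $(\lambda,\mu,\bar\gamma)$ {\it tight} if $\bar g(\lambda,\mu,\bar\gamma)\ne0$ and \eqref{eq:tail} is an equality. A tight point gives a point of the face for every large $n$. The face is proper, because the cone for $m=e+f+1$ has full dimension \cite[Lemma~2]{Res}. It is enough to prove two claims about empty $\theta$:
\begin{enumerate}
\item[(a)] the tight points span a space of dimension $2e+2f-1$;
\item[(b)] some tight point has $d=0$ and is {\it regular}, meaning that $\lambda$, $\mu$ and $\nu$ have $e$, $f$ and $e+f$ distinct nonzero parts.
\end{enumerate}
Indeed, let $1\le k\le m-e-f-1$. Let $M$ have ones in $k$ cheapest entries and zeros elsewhere. Take a large multiple of the point in (b), add $\row(M)$ and $\col(M)$ to $\lambda$ and $\mu$, and set $\theta=(1^k)$. By Theorem~\ref{th:main} this point is tight. Each value of $k$ adds one dimension.

\bigskip
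By \cite[Theorem~7]{Res}, the triples with $c_{\lambda\mu}^\nu\ne0$ generate a cone of dimension $2e+2f-1$. This settles the type $(0,0)$.

Let $0<r<e$ and $0<s<f$. By the same theorem, the tight points with $d=0$ generate a face of codimension one of that cone. Modulo $d$, its equation always involves both $\lambda$ and $\mu$. So it is not a wall of a dominant chamber, and (b) holds. To a regular tight point with $d=0$, add one box in a row $i\notin I$ of $\lambda$, one in a row $j\notin J$ of $\mu$ and one in a row $k\in K$ of $\nu$. By \eqref{eq:Lit} with $\delta=\delta'=\zeta=(1)$, we get a tight point with $d=1$. This proves (a).

By symmetry, the cases left are $s=f$, $r<e$ and $s=0$, $0<r<e$. Take $\nu$ with large gaps and a large last part. Let $\lambda^0$ consist of the first $e$ parts of $\nu$ if $s=f$, and of the last $e$ parts if $s=0$. Let $\mu^0$ consist of the other parts. The points $(\lambda^0,\mu^0,\nu)$ are tight, satisfy (b), and span a space of dimension $e+f$.

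Let $x_1,\dots,x_e,y_1,\dots,y_f$ be the standard basis of $\ZZ^e\times\ZZ^f$. Keep $\nu$ and add a vector to $(\lambda^0,\mu^0)$. By \eqref{eq:Lit} with $\delta=\delta'=\zeta=(1)$, we have $\bar g\ne0$ if this vector is $x_i+y_j$ minus any basis vector. By Pieri's rule, the same holds for $y_j-x_i$ when $s=f$, and for $x_i-y_j$ when $s=0$. Hence the following vectors give tight points:
$$
\begin{array}{lll}
s=f:& x_i+y_j-y_{j'}\quad(i\notin I),& y_j-x_i\quad(i\in I);\\
s=0:& x_i+y_j-x_{i'}\quad(i\notin I,\ i'\in I),\quad& x_i-y_j\quad(i\notin I).
\end{array}
$$
Each line spans a space of dimension $e+f-1$, and (a) follows.\hfill$\square$

\section{A semigroup attached to nonassociative algebras}

Let $V$ have a basis $v_1,\dots,v_e$, with $e\ge2$. Let $\Bor\subset\GL(V)$ be the upper triangular group and $V_x$ the simple module of highest weight $x$. For partitions $p$ and $q$ with $l(p)+l(q)\le e$, set
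$$
[p;q]=(p_1,p_2,\dots,0,\dots,0,\dots,-q_2,-q_1)\in\ZZ^e.
$$
Let $\Alg=\Hom(V\otimes V,V)$ be the space of all bilinear products on $V$, and set
$$
R=\Sym(V\otimes V\otimes V^*\,\oplus\,V\otimes V)=\CC[\Alg]\otimes\Sym(V\otimes V).
$$
We say that $x$ {\it occurs} if $V_x\subset R$. Since $R$ is a domain, the weights that occur form a semigroup. Given a product on $V$, a tree $t_i$ can be evaluated at a vector $u$. We write $t_i(u)$ for the result.

\begin{prop}\label{prop:alg}
Let $l(p)+l(q)\le e$ and $l(q)\le e-1$.
\begin{enumerate}
\item If $p=(m)$ and $[p;q]$ occurs, then $m\ge\sum_{i\ge1}w_iq_i$.
\item If $|p|\ge2(1+b_e)|q|$, then $[p;q]$ occurs.
\item If $|p|\ge(1+b_e)|q|$, then some positive multiple of $[p;q]$ occurs.
\end{enumerate}
\end{prop}

\subsection{Proof of the first assertion}

Let $\varphi\in R$ be a highest weight vector of weight $[p;q]$. It is a function of a product and a bilinear form. Choose a general point at which $\varphi\ne0$.

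The classes of $t_1(v_1),\dots,t_{e-1}(v_1)$ define a flag of $V/\CC v_1$ opposite to the standard one. Indeed, this condition is open, and it holds for the truncated free algebra in which $t_i(v_1)=v_{e+1-i}$. After moving the point by an element of $\Bor$ fixing $v_1$, we may assume that
$$
\langle t_0(v_1),\dots,t_i(v_1)\rangle=\langle v_1,v_e,\dots,v_{e+1-i}\rangle\qquad(1\le i\le e-1).
$$

Give $v_1$ the degree $w_0=1$ and $v_{e+1-i}$ the degree $w_i$. Let $V^{\le a}$ be the span of the basis vectors of degree at most $a$. The product of the trees $t_i$ and $t_j$ has $w_i+w_j$ leaves. Either it is among $t_0,\dots,t_{e-1}$, or $w_i+w_j\ge w_{e-1}$. In both cases $t_i(v_1)\,t_j(v_1)\in V^{\le w_i+w_j}$. Hence $V^{\le a}V^{\le a'}\subset V^{\le a+a'}$.

So every coordinate $v_i\otimes v_j\otimes v_k^*$ or $v_i\otimes v_j$ that is nonzero at our point has nonnegative degree. Some monomial of $\varphi$ involves only such coordinates. Its degree is $m-\sum w_iq_i$.\hfill$\square$

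\subsection{Proof of the second assertion}

Every partition of even size and length at most $e$ appears in $\Sym(V\otimes V)$ (compare \cite{GOY}). Indeed, it is a sum of even columns and of pairs of odd columns, and each of these appears in some $\bigwedge^jV\otimes\bigwedge^jV\subset\Sym(V\otimes V)$. Hence every simple polynomial module appears in $R_1=\Sym(V)\otimes\Sym(V\otimes V)$.

Let $\Alg_0$ be the space of products whose left multiplications have trace zero. Then $\Alg\simeq\Alg_0\oplus V^*$ and $R\simeq\CC[\Alg_0]\otimes R_1$. By Pieri's rule, it is enough to find $p'\subset p$ with $V_{[p';q]}\subset\CC[\Alg_0]$. For empty $q$, take $p'$ empty.

Let $l=l(q)\ge1$ and $N=\sum_{i\ge1}w_{i-1}q_i$. As $(w_i)$ is nondecreasing and $(q_i)$ is nonincreasing, Chebyshev's sum inequality gives $N\le\sum w_iq_i\le(1+b_e)|q|$. So we can choose $p'\subset p$ with $|p'|=2N$. Set $U=\langle v_1,\dots,v_{e-l}\rangle$, and $y_i=v_{e-i}$ for $0\le i<l$. For $a\in\Alg_0$ and $z\in U\otimes U$, define
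$$
\Phi(a,z)=\prod_{j=1}^l\Big(\det\big(\langle y_i^*,\,t_{i'}(a(z))\rangle\big)_{0\le i,i'<j}\Big)^{q_j-q_{j+1}}.
$$
This is homogeneous of degree $N$ in $z$, so it defines a linear map
$$
\Lambda:\Sym^N(U\otimes U)\longrightarrow\CC[\Alg_0].
$$
The forms $y_0^*\wedge\cdots\wedge y_{j-1}^*$ are eigenvectors of $\Bor$. Hence $\Lambda$ is $\Bor$-equivariant up to the character $[\emptyset;q]$.

We claim that $\Lambda$ is injective. Given a bilinear form $\psi$ on $U$, define a product $a$ as follows. Put $uu'=\psi(u,u')y_0$ for $u,u'\in U$. Put $y_iy_{i'}=y_{i''}$ if the product of the trees $t_i$ and $t_{i'}$ is $t_{i''}$ with $i''<l$. Let all other products of basis vectors be zero. This algebra is positively graded, so $a\in\Alg_0$. Moreover $t_i(a(z))=\psi(z)^{w_i}y_i$, so $\Phi(a,z)=\psi(z)^N$. The powers $\psi^N$ span the dual of $\Sym^N(U\otimes U)$, which proves the claim.

Finally, $\Sym^N(U\otimes U)$ contains a highest weight vector of weight $p'$. Its image by $\Lambda$ is a highest weight vector of weight $[p';q]$.\hfill$\square$

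\subsection{Proof of the third assertion}

By the second assertion, we may assume that $q$ is not empty. Let $u_k=(1/k,\dots,1/k)$, with $k$ entries. The weight $[p;q]$ is a rational convex combination of the weights $[\,|p|u_k;|q|u_l]$, with $k\le l(p)$ and $l\le l(q)$. Moreover $[ku_k;\emptyset]$ occurs. It is therefore enough to show, for $k,l\geq 1$ with $k+l\le e$, that a multiple of $[Wu_k;(1^l)]$ occurs for some $W\le(1+b_e)l$.

Let $U=\langle v_1,\dots,v_k\rangle$, and let $\Ac=\bigoplus_{j\ge1}\Ac_j$ be the free nonassociative algebra on $U$. The space $\Ac_j$ is a sum of copies of $U^{\otimes j}$, one for each tree with $j$ leaves. Write
$$
l=\dim\Ac'+l',\qquad \Ac'=\Ac_2\oplus\cdots\oplus\Ac_{m-1},\qquad 1\le l'\le\dim\Ac_m,\quad m\ge2.
$$
Let $W=\sum_{2\le j<m}j\dim\Ac_j+ml'$. This is the sum of the $l$ smallest degrees in a homogeneous basis of $\Ac_{\ge2}$. Hence $W\le w_1+\cdots+w_l\le(1+b_e)l$.

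A product $a$ on $V$ gives an evaluation map $\Ac\to V$. Pull back $v_e^*\wedge\cdots\wedge v_{e+1-l}^*$, contract with a fixed generator of the top exterior power of $\Ac'$, and restrict to $\Ac_m$. We get an element $\varpi(a)\in\bigwedge^{l'}\Ac_m^*$, polynomial in $a$. Let $P$ be an $\SL(U)$-invariant homogeneous polynomial of degree $c>0$ on $\bigwedge^{l'}\Ac_m^*$. If $P\circ\varpi$ is nonzero, it is an eigenvector of $\Bor$ of weight $c\,[Wu_k;(1^l)]$.

Every nonzero decomposable form $\zeta_1\wedge\cdots\wedge\zeta_{l'}$ is a value of $\varpi$, up to a nonzero scalar. To see this, take the quotient of $\Ac$ by the ideal $(\bigcap_i\ker\zeta_i)\oplus\Ac_{>m}$. Identify its part of degree at least two with $\langle v_{e+1-l},\dots,v_e\rangle$, and let the unused basis vectors of $V$ multiply to zero.

It remains to find $P$ that is nonzero at a decomposable form. Make $v_1,\dots,v_k$ orthonormal and read their indices modulo $k$. The vectors
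$$
k^{-1/2}\sum_{j}\exp(2\pi\sqrt{-1}\,ji_1/k)\;v_j\otimes v_{j+i_2}\otimes\cdots\otimes v_{j+i_m},\qquad i_1,\dots,i_m\in\ZZ/k\ZZ,
$$
form an orthonormal basis of $U^{\otimes m}$. Since $m\ge2$, each such vector $\zeta$ satisfies $\langle X\zeta,\zeta\rangle=0$ for all $X\in\mathfrak{sl}(U)$. So $\Ac_m^*$ has an orthonormal basis with this property, and the exterior product of $l'$ of its elements has the property too. By the Kempf--Ness theorem \cite{KN}, the $\SL(U)$-orbit of this nonzero product is closed. Some homogeneous invariant of positive degree is therefore nonzero on it.\hfill$\square$

\section{Proof of Theorem~\ref{th:catalan}}\label{sec:cat}

\subsection{Two lemmas}

\begin{lemma}\label{lem:R}
Under the assumptions of Theorem~\ref{th:catalan},
$$
g_{\alpha\beta\gamma}=\dim\Hom_{\GL(V)}(V_\lambda\otimes V_\mu\otimes V_\nu^*,\,R).
$$
\end{lemma}

\begin{proof}
The module $R$ is the sum of the modules $V_\delta\otimes V_{\delta'}\otimes V_\zeta^*\otimes V_\omega\otimes V_\omega$, with multiplicities $g_{\delta\delta'\zeta}$. So the right side is
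$$
\sum g_{\delta\delta'\zeta}\dim\Hom_{\GL(V)}\big((V_\lambda\otimes V_\delta^*\otimes V_\omega^*)\otimes(V_\mu\otimes V_{\delta'}^*\otimes V_\omega^*)\otimes V_\zeta,\,V_\nu\big).
$$
Only the terms with $|\zeta|+2|\omega|=d$ contribute. As $\lambda_e\ge d$, the first bracket is a polynomial module, and it equals $\bigoplus_\sigma c^\lambda_{\sigma\delta\omega}V_\sigma$. The same holds for the second bracket. The sum is thus \eqref{eq:Lit}, and Lemma~\ref{lem:Lit} concludes.
\end{proof}

In the next lemma, $V$ is a nonzero space with any two complete flags and any tower of quotients, and $\lambda,\mu,\nu$ are dominant integral weights of $\GL(V)$, of any sign. With the notation of Section~\ref{sec:quiver}, put $\Delta_V(A)=\lambda(A)+\mu(A)-\nu(A)$ for $A\subset V$. Write $x_+=\max(x,0)$.

\begin{lemma}\label{lem:dist}
Some component $V_\kappa$ of $V_\lambda\otimes V_\mu$ satisfies $\sum_i(\kappa_i-\nu_i)_+\le\max\Delta_V$.
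\end{lemma}

\begin{proof}
We use induction on $\dim V$, and then on $|\Delta_V(V)|$.

Suppose that the maximum is reached at some $A\ne0,V$. The flags and the tower induce the same structures on $A$ and on $V/A$, and the entries of $\lambda,\mu,\nu$ are shared between these two spaces according to the jumps. We have $\max\Delta_A=\max\Delta_V$ and $\max\Delta_{V/A}=0$. Let $\kappa$ be the sorted union of the two weights given by induction. Recall that $V_\kappa\subset V_\lambda\otimes V_\mu$ if and only if $\kappa$ is the spectrum of a sum of Hermitian matrices with spectra $\lambda$ and $\mu$ \cite{Kly,KT}. Block diagonal matrices show that this holds here. Sorting two sequences does not increase $\sum(\kappa_i-\nu_i)_+$, so $\kappa$ works.

Suppose now that the maximum is reached only at $0$ or $V$.
\begin{itemize}
\item If $\Delta_V(V)=0$, add constants $N,N,2N$ to $\lambda,\mu,\nu$ to make them partitions. Lemma~\ref{lem:quiver}, with $d=0$ and $E=F=C=V$, applies because $\Theta(A,B,S)\le\Delta_V(S)\le0$. So $\kappa=\nu$ works.
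\item If $\Delta_V(V)>0$, add $1$ to $\nu_1$. Both $\Delta_V(V)$ and the maximum drop by $1$. The weight $\kappa$ given by induction works for the original $\nu$.
\item If $\Delta_V(V)<0$, then $\Delta_V(A)\le-1$ for all $A\ne0$. Subtract $1$ from the last entry of $\nu$. The maximum is still $0$, and induction applies again.
\end{itemize}
\end{proof}

\subsection{The first two assertions}

Take the general flags of Section~\ref{sec:H}, and identify $E$ and $F$ with $V=C_e$ by the projection. Then $\Delta(A,A)=\Delta_V(A)$ and $\Delta(A,B)\le\Delta_V(A+B)$. Lemma~\ref{lem:max}, with $t=0$, gives
\begin{equation}\label{eq:dh}
\max\Delta_V=d+h.
\end{equation}

Take $\kappa$ from Lemma~\ref{lem:dist}, and let $[p;q]$ be the decreasing rearrangement of $\kappa-\nu$. Then $|p|-|q|=d$ and $|q|\le h$. A tensor product of two simple modules contains the simple module with extremal weight the highest weight of one factor plus the lowest weight of the other \cite{PRV}. So, for all $k\ge1$,
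$$
V_{k[p;q]}\subset V_{k\kappa}\otimes V_{k\nu}^*\subset V_{k\lambda}\otimes V_{k\mu}\otimes V_{k\nu}^*.
$$
The condition~\eqref{eq:small} is homogeneous. By Lemma~\ref{lem:R}, $g_{k\alpha\,k\beta\,k\gamma}\ne0$ whenever $k[p;q]$ occurs. Now $d\ge b_eh$ implies $|p|\ge(1+b_e)|q|$, and $d\ge(2b_e+1)h$ implies $|p|\ge2(1+b_e)|q|$. Proposition~\ref{prop:alg} concludes.

\subsection{Optimality}

Let $q$ be a partition with $l(q)\le e-1$, and let $m\ge|q|$. Consider
\begin{equation}\label{eq:family}
\lambda=\mu=(N^e),\qquad\nu=(2N+q_1,\dots,2N+q_{e-1},\,2N-m),
\end{equation}
with $N\ge m$ and $n$ large. Then $d=m-|q|$ and \eqref{eq:small} holds. We have $\max\Delta_V=m$, so $h=|q|$ by \eqref{eq:dh}. Moreover $V_\lambda\otimes V_\mu\otimes V_\nu^*=V_{[(m);q]}$. By Lemma~\ref{lem:R} and Proposition~\ref{prop:alg},
\begin{equation}\label{eq:vanish}
m<\sum_iw_iq_i\quad\Longrightarrow\quad g_{k\alpha\,k\beta\,k\gamma}=0\mbox{ for all }k\ge1.
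\end{equation}
Take $q=(j^{e-1})$ and $m=j(w_1+\cdots+w_{e-1})-1$, with $j\ge1$. Then $h=j(e-1)$ and $d=b_eh-1$.\hfill$\square$

\section{Two final examples}\label{sec:ex}

In each example, $(\lambda,\mu,\nu)\in\Hc(e,f)$, exactly one of the separation conditions fails, and $g_{\alpha\beta\gamma}=0$.

\bigskip\noindent{\bf A first gap equal to $d-1$.}
Let $e=f=1$ and $N>d\ge1$. Take
$$
\alpha=(3N-1,\,2N+d),\quad\beta=(4N+d-1,\,N),\quad\gamma=(2N+d-1,\,2N,\,N).
$$
The defect is $d$, and the inequalities $d\ge0$, $\gamma_3\le\alpha_2$ and $\gamma_3\le\beta_2$ of $\Hc(1,1)$ hold. Replacing the representation indexed by $\beta$ by the permutation module that contains it gives
$$
g_{\alpha\beta\gamma}\le\sum_{|\omega|=\beta_1}\langle s_{\alpha/\omega},s_{\gamma/\omega}\rangle.
$$
The only partition of $\beta_1$ contained in $\alpha$ and $\gamma$ is $\omega=(2N+d-1,2N)$. The shape $\gamma/\omega$ is a row and $\alpha/\omega$ is not a horizontal strip, so the sum is zero.

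\bigskip\noindent{\bf An inner gap equal to $d-2$.}
Taking $n$ large does not help. Let $d\ge2$, and consider \eqref{eq:family} with $e=3$, $q=(d-1,1)$ and $m=2d$. We have $\Delta(A,B)\le2d$ for all pairs, and $\Delta(A,B)\le0$ if $A$ or $B$ is zero. By Lemma~\ref{lem:max}, $(\lambda,\mu,\nu)\in\Hc(3,3)$. The only gap smaller than $d$ in (S1) is $\gamma_2-\gamma_3=d-2$. Since $2d<2(d-1)+3$, the implication~\eqref{eq:vanish} shows that the triple lies outside the Kronecker cone.

\end{document}
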